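\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Dih}{\mathrm{D}_4}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Mat}{\mathrm{M}_{11}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hM}{\widehat{M}}

\title[Half-arc-transitive graphs with dihedral stabiliser]{Tetravalent half-arc-transitive graphs with dihedral vertex-stabiliser of order $8$: minimality without a census}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20B25, 05C25}
\keywords{graph, tetravalent, half-arc-transitive, vertex-stabiliser}

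\begin{document}

\begin{abstract}
A graph is half-arc-transitive if its automorphism group has one orbit on vertices, one on edges and two on arcs. Two tetravalent half-arc-transitive graphs with $10752$ vertices and dihedral vertex-stabiliser of order $8$ are known. Poto\v{c}nik and Po\v{z}ar showed, by an extensive computer enumeration, that there is no other such graph with at most $10752$ vertices. We prove this by hand. The automorphism group of such a graph has four inequivalent generating pairs of a special form, and counting these pairs excludes all groups except certain extensions of $\SL_3(2)$. Among these, only two graphs escape an orientation-reversing automorphism.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite, simple and connected. An \emph{arc} is an ordered pair of adjacent vertices. A graph $\Gamma$ is \emph{half-arc-transitive} if $\Aut(\Gamma)$ is transitive on its vertices and on its edges, but has two orbits on its arcs. Tutte \cite{Tutte} observed that the valence must then be even, and Bouwer \cite{Bouwer} found examples of every even valence greater than $2$.

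In valence four, the vertex-stabiliser is a $2$-group of a restricted kind, described by Maru\v{s}i\v{c} and Nedela \cite{MN}. Every non-trivial elementary abelian $2$-group occurs \cite{Mar}, but non-abelian stabilisers were much harder to find. The smallest candidate is the dihedral group $\Dih$ of order $8$. Conder and Maru\v{s}i\v{c} \cite{CM} realised it with a graph on $10752$ vertices, and Conder, Poto\v{c}nik and \v{S}parl \cite{CPS} constructed a second such graph of the same order, not isomorphic to the first. The possible stabilisers have since been determined (see \cite{Xia,SX,Zhou}). The question of the smallest order was answered by Poto\v{c}nik and Po\v{z}ar \cite{PP}.

\begin{theorem}\label{the:main}
A tetravalent half-arc-transitive graph with vertex-stabiliser isomorphic to $\Dih$ has at least $10752$ vertices. Up to isomorphism, exactly two such graphs have $10752$ vertices.
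\end{theorem}

The proof in \cite{PP}, the only one we know of, uses a theorem of Praeger \cite{Pra} to reduce to groups with trivial solvable radical. A computer then tests $100$ such groups, spends more than sixty hours constructing covers, and finds the automorphism groups of the resulting $564$ graphs.

The proof given here needs neither Praeger's theorem nor any of these computations. A graph as in the theorem provides four generating pairs of its automorphism group, no two related by a group automorphism (Lemma~\ref{lem:four}). The number of available pairs is controlled by the centraliser of a four-group (Lemma~\ref{lem:count}), and is almost always less than four. The groups that survive are extensions of $2^6{:}\SL_3(2)$, and we treat them all at once in Section~\ref{sec:last}.

We follow \cite{PP} in factoring out the solvable radical and consulting the list of small simple groups. The universal group $U$ below is due to Maru\v{s}i\v{c} and Nedela \cite{MN}, and counting generating tuples modulo automorphisms goes back to Hall \cite{Hall}. We quote the standard facts listed in Section~\ref{sec:facts}, and the existence of the two graphs of \cite{CM,CPS}, whose published verification is computer-assisted. Everything else is proved. We do not recover the census of $564$ graphs obtained in \cite{PP}.

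\section{Preliminaries}

\subsection{Concerning graphs and frames}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A \emph{frame} of a group $G$ is a generating pair $(a,g)$ such that $a$ is an involution and the conjugates $a_i=a^{g^i}$ satisfy $[a_i,a_{i+2}]=a_{i+1}$. Given a frame, we always put
\[
b=a_1,\qquad c=a_2,\qquad V=\la a,b\ra,\qquad D=\la a,c\ra,\qquad M=\la a_i: i\in\mathbb{Z}\ra .
\]
Since $(ac)^2=b$, the group $D$ is isomorphic to $\Dih$, its centre is $\la b\ra$, and its two four-groups are $V$ and $V^g=\la b,c\ra$. A frame defines an epimorphism onto $G$ from
\[
U=\la a,g \mid a^2=1,\ [a,a^{g^2}]=a^g\ra ,
\]
whose kernel we call the \emph{kernel of the frame}. Two frames of $G$ have the same kernel if and only if an automorphism of $G$ maps one to the other. Let $U_0$ be the subgroup of $U$ generated by the $a_i$, so that $U=U_0\rtimes\la g\ra$. We use the same letters for elements and for their images in quotients.

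\begin{lemma}\label{lem:perfect}
Let $(a,g)$ be a frame of $G$. Then:
\begin{enumerate}
\item $G=M\la g\ra$, and $M=G'$ is perfect;
\item the elements $a_i$ and $a_ia_{i+1}$ are all conjugate in $M$, and $D$ embeds in every non-trivial quotient of $M$;
\item some element of $G$ centralises $b$ and conjugates $c$ to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $M$ is normal in $G$, and each $a_i$ is a commutator in $M$. This gives (1). The elements $a_{i-1}$ and $a_{i+2}$ act as two different transpositions on the three involutions of $\la a_i,a_{i+1}\ra$, so all permutations of these involutions are induced in $M$. A normal subgroup of $M$ meeting $D$ non-trivially contains $b$, and hence every $a_i$. This gives (2). Finally, $g^{-1}$ conjugates $(c,b)$ to $(b,a)$, which is conjugate in $M$ to $(a,b)$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $\Gamma$ be a tetravalent half-arc-transitive graph, let $G=\Aut(\Gamma)$, and suppose that $G_v\cong\Dih$. Then $G$ has a frame $(a,g)$ with $D=G_v$ and with $v^g$ adjacent to $v$. For any such frame, the pairs
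\begin{equation}\label{eq:four}
(a,g),\qquad (a,ag),\qquad (c,g^{-1}),\qquad (c,cg^{-1})
\end{equation}
are frames with the same two properties. Their kernels are pairwise distinct, and each of them determines $\Gamma$ up to isomorphism.
\end{lemma}

\begin{proof}
Choose $g$ with $v^g$ adjacent to $v$. By connectivity, $G=\la G_v,g\ra$, so $g$ normalises no non-trivial normal subgroup of $G_v$. The group $G_v$ has two orbits of length $2$ on the neighbours of $v$. Hence $V=G_v\cap G_v^{g^{-1}}$ and $V^g=G_v^g\cap G_v$ are distinct isomorphic subgroups of index $2$ in $G_v$, that is, its two four-groups. The central involution $b$ of $G_v$ lies in both and is not fixed by $g$. Thus $a=b^{g^{-1}}\in V\setminus\la b\ra$ and $c=b^g\in V^g\setminus\la b\ra$, so $[a,c]=b$ and $G_v=\la a,c\ra$.

The first two pairs in \eqref{eq:four} are frames with $(a_0,a_1,a_2)=(a,b,c)$, and the last two are frames with $(a_0,a_1,a_2)=(c,b,a)$. All four give the same $D$ and the same set $\Delta=DgD\cup Dg^{-1}D$. The graph $\Gamma$ is the coset graph in which $Dx$ and $Dy$ are adjacent when $yx^{-1}\in\Delta$, so it is determined by any one of the kernels.

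Suppose that $\theta\in\Aut(G)$ maps one of the four frames to another. Then $\theta$ preserves $D$ and $\Delta$, and so permutes the cosets of $D$ as an automorphism of $\Gamma$ fixing $v$. As $G=\Aut(\Gamma)$, it follows that $\theta$ is conjugation by some $d\in D$. Since $a$ and $c$ are not conjugate in $D$, it fixes both of them, whence $d\in\{1,b\}$. This is impossible, because $g^b=bag\ne ag$ and $(g^{-1})^b=bcg^{-1}\neq cg^{-1}$.
\end{proof}

\begin{lemma}\label{lem:centre}
In Lemma~\ref{lem:four}, suppose that $|Z(M)|$ is odd. Then at most $|Z(M)|$ of the frames \eqref{eq:four} have mutually conjugate images in $\Aut(M)$.
\end{lemma}

\begin{proof}
An involution of $M$ is determined by the inner automorphism it induces. So frames with conjugate images define maps $U_0\to M$ with the same kernel $K_0$. Let $n=|G:M|$. The kernel of any such frame is $K_0\la g^ny^{-1}\ra$, where $y\in U_0$ induces on $U_0/K_0$ the same automorphism as $g^n$. There are at most $|Z(M)|$ choices for $yK_0$, and the four kernels are distinct.
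\end{proof}

\subsection{Concerning small groups}\label{sec:facts}

We use the following known facts; see \cite{Atlas} for (F1)--(F4), \cite{JLPW} for (F5), and \cite{Web} for the presentation in (F6).

\begin{enumerate}
\item[(F1)] The non-abelian simple groups of order at most $86016$ have solvable outer automorphism groups. Those containing $\Dih$ are listed in Table~\ref{tab}.

\item[(F2)] The groups $\PSL_3(3)$, $\PSU_3(3)$ and $\Mat$ have trivial Schur multiplier. For odd $q\geq5$, a proper perfect central extension of $\PSL_2(q)$ either is $3.\Alt_6$ or maps onto $\SL_2(q)$. The group $\SL_2(q)$ has a single involution, so it does not contain $\Dih$.

\item[(F3)] Four-groups are self-centralising in $\PSL_2(q)$ for odd $q$, in $\PSL_3(3)$ and in $\Mat$ (involution centralisers there are dihedral or $\GL_2(3)$). The two four-groups in a Sylow $2$-subgroup of $\SL_3(2)$ are not conjugate in $\SL_3(2)$, and those of $\Alt_6$ are not conjugate in $\Sym_6$. Moreover, $\Aut(3.\Alt_6)=\Aut(\Alt_6)$, and $\Aut(\Alt_6)/\Alt_6$ is a four-group.

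\item[(F4)] The automorphism groups of $\Alt_7$, $\Alt_8$ and $\PSU_4(2)$ are the Weyl groups of types $A_6$, $A_7$ and $E_6$. Each involution of these three simple groups is either a product of two reflections in orthogonal roots, or a transvection of $\SL_4(2)$ or $\SU_4(2)$. All involutions of $\PSL_3(4)$ are transvections. The group $\Aut(\PSU_3(3))$ contains $\PGL_2(7)$.

\item[(F5)] Over prime fields, the non-trivial irreducible modules for $\SL_3(2)$ with at most $256$ elements are the natural module $L$, its dual $L^*$, and the Steinberg module, which is projective of order $256$. Outer automorphisms interchange $L$ and $L^*$. Those for $3.\Alt_6$ with at most $119$ elements are two of order $16$, interchanged by the automorphisms outside $\Sym_6$, a faithful one of order $64$, and one of order $81$.

\item[(F6)] $\Alt_6=\la x,y\mid x^2,\,y^4,\,(xy)^5,\,(xy^2)^5\ra$. In $\AGL_3(2)$, the translation subgroup has a complement that is transitive on the eight points (namely $\PSL_2(7)$, acting as on the projective line).
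\end{enumerate}

\begin{table}[ht]\footnotesize
\caption{Simple groups of order at most $86016$ containing $\Dih$.}\label{tab}
\centering
\begin{tabular}{lr@{\qquad}lr}
\hline
group & order & group & order\\
\hline
$\PSL_2(7)\cong\SL_3(2)$ & 168 & $\PSU_3(3)$ & 6048\\
$\PSL_2(9)\cong\Alt_6$ & 360 & $\Mat$ & 7920\\
$\PSL_2(17)$ & 2448 & $\Alt_8\cong\SL_4(2)$ & 20160\\
$\Alt_7$ & 2520 & $\PSL_3(4)$ & 20160\\
$\PSL_3(3)$ & 5616 & $\PSU_4(2)$ & 25920\\
$\PSL_2(q)$, $q=23,25,31,41,47,49$ & $\geq 6072$ & & \\
\hline
\end{tabular}
\end{table}

We also use the theorem of Gasch\"utz \cite{Gas}: a finite group splits over an abelian normal $p$-subgroup if some subgroup of index prime to $p$ does.

Let $t_{jk}$ be the elementary transvection that adds the $k$-th coordinate to the $j$-th. The inverse transpose map, followed by a cyclic permutation of the coordinates, gives an automorphism $\gamma$ of $\SL_3(2)$ acting as
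\begin{equation}\label{eq:hex}
t_{12}\mapsto t_{13}\mapsto t_{23}\mapsto t_{21}\mapsto t_{31}\mapsto t_{32}\mapsto t_{12}.
\end{equation}
Then $(t_{12},\gamma)$ is a frame of $\Aut(\SL_3(2))\cong\PGL_2(7)$, and $\gamma^2$ is conjugation by a permutation matrix of order $3$.

\begin{lemma}\label{lem:trans}
Let $d\ge3$, let $q$ be even, and let $a,c$ be transvections of $\PSL_d(q)$ such that $b=[a,c]$ is an involution. Then some automorphism maps $(a,b,c)$ to $(t_{12},t_{13},t_{23})$, and exactly $q^{d-2}$ transvections $c'$ satisfy $[a,c']=b$.
\end{lemma}

\begin{proof}
Write $a=1+ef$ and $c=1+e'f'$, with column vectors $e,e'$ and row vectors $f,f'$. If $fe'$ and $f'e$ both vanish, then $a$ and $c$ commute. If neither vanishes, then $a$ and $c$ are non-commuting involutions in a copy of $\SL_2(q)$, and $ac$ has odd order. So exactly one vanishes, and after applying the inverse transpose if necessary, $fe'\neq0=f'e$. A change of basis now gives $a=t_{12}$ and $c=t_{23}$. By the same case distinction, the possible $c'$ are the maps $1+e''f'$ with $fe''=1$ and $f'e''=0$.
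\end{proof}

\section{Proof of the main result}

From now on, $\Gamma$, $G$ and $(a,g)$ are as in Lemma~\ref{lem:four}, and $\Gamma$ has at most $10752$ vertices. Thus $|G|\le86016$. Let $n=|G:M|$, let $Q$ be the largest solvable normal subgroup of $M$, and let $T=M/Q$. Note that $n\geq2$ whenever $g$ induces an outer automorphism of $T$.

If $Q\ne1$, we fix a chief factor $W=Q/Z$ of $G$. By Clifford's theorem, $W$ is a direct sum of irreducible $T$-modules, whose isomorphism types are permuted transitively by $\la g\ra$.

\subsection{Counting frames}

Let $H$ be a non-abelian quotient of $G$, and let $A$ be a finite group containing $H$, with $C_A(H)=1$. Put
\[
S=\{x\in A: a^x=b,\ [a,b^x]=b\},\qquad m=|\{b^x:x\in S\}|,
\]
and let $r$ be the number of $A$-conjugacy classes into which the images in $H$ of the four frames \eqref{eq:four} fall.

\begin{lemma}\label{lem:count}
We have $r\le m$. Moreover,
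\begin{enumerate}
\item $r<m$ if $|\la a,x\ra|<|H|$ for some $x\in S$;
\item $r\le m/2$ if $|A:H|=2$ and $C_A(V)\not\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=C_A(V)$. The set $S$ is a union of $m$ cosets of $X$. The group $X$ acts on $S$ by conjugation, and acts freely on the set $S_0$ of those $x\in S$ for which $\la a,x\ra$ is conjugate to $H$. By Lemma~\ref{lem:perfect}(3), the image of each of the four frames is conjugate to some $(a,x)$ with $x\in S_0$. Hence $r|X|\le|S_0|\le|S|=m|X|$. In case (1), $S_0\ne S$. In case (2), $S_0\subseteq H$, and $H$ contains only half of each coset of $X$.
\end{proof}

In every application, the image of $M$ is normal in $A$. Each $b^x$ is then an involution in that image acting on $V$ as $c$ does. Therefore
\begin{equation}\label{eq:m}
\text{$m$ is at most the number of elements of $C_M(V)$ inverted by $c$,}
\end{equation}
where $M$ stands for its image in $H$. In particular, $m\le2$ if $V$ is self-centralising in that image. On the other hand, Lemma~\ref{lem:centre} shows that
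\begin{equation}\label{eq:r}
\text{$r=4$ if $Q=1$ and $H=G/C_G(M)\le A\le\Aut(M)$.}
\end{equation}

\begin{lemma}\label{lem:simple}
The group $T$ is simple.
\end{lemma}

\begin{proof}
As $60^3>86016$, the socle of $T$ is a product of at most two non-abelian simple groups. It equals $T$, by (F1) and because $T$ is perfect. Suppose that there are two factors. Both contain $\Dih$ by Lemma~\ref{lem:perfect}, and one is $\SL_3(2)$ because $360^2>86016$. By (F3), $V$ and $V^g$ are not conjugate in $T$, so $n\geq 2$ and $|M|\le43008$. Hence $M=\SL_3(2)\times\SL_3(2)$.

Apply \eqref{eq:r} with $A=\Aut(M)$. By Lemma~\ref{lem:trans}, we may assume that $(a,b,c)$ projects to $(t_{12},t_{13},t_{23})$ in both factors. Then $m\le 2\cdot2$, and $x=(\gamma,\gamma)$ lies in $S$, with $\la a,x\ra\cong\PGL_2(7)$. Lemma~\ref{lem:count}(1) gives $r<4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
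The group $T$ is $\Alt_6$ or $\SL_3(2)$, and $Q\neq1$.
\end{lemma}

\begin{proof}
We go through Table~\ref{tab}.

\emph{The groups $\Alt_7$, $\Alt_8$ and $\PSU_4(2)$.} Suppose that $b$ is a product of two reflections, as in (F4). Its centraliser in $\Aut(T)$ preserves the plane negated by $b$, and the pair of perpendicular root lines in that plane. So it acts on the plane by symmetries of a square. Conjugate elements in the symmetry group of a square commute. By Lemma~\ref{lem:perfect}(3), $b=[a,c]$ therefore acts trivially on the plane, which is absurd. Thus $b$ is a transvection, and so are its conjugates $a$ and $ab$. In $\SU_4(2)$ this is impossible: distinct transvections there have distinct centres and distinct axes, so their product is not a transvection. Only the case of transvections in $\SL_4(2)$ remains.

\emph{The groups $\SL_4(2)$ and $\PSL_3(4)$.} By Lemma~\ref{lem:trans}, we may assume that $(a,b,c)=(t_{12},t_{13},t_{23})$ in $T$. Extend $\gamma$ to $T$ by the same formula (fixing the fourth coordinate, if there is one), and let $\varphi$ generate the group of field automorphisms. An automorphism of $T$ centralising $V$ does not interchange points and hyperplanes, since the involutions of $V$ share a centre but not an axis. Also, a matrix of $\GL_3(4)$ commuting with $t_{12}$ and $t_{13}$ is a scalar multiple of a unitriangular one. So $C_{\Aut(T)}(V)\le T\la\varphi\ra$, and $g$ induces an element of $T\gamma$ or $T\varphi\gamma$. In particular, $n\ge2$ and $|Q|\le2$.

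Let $A=H$ be the group that $G$ induces on $T$. It contains $\gamma$ or $\varphi\gamma$, an element of $S$ normalising the natural subgroup $\SL_3(2)$. Since $m\le4$ by Lemma~\ref{lem:trans}, we get $r<4$. If $Q=1$, this contradicts \eqref{eq:r}. If $Q=\la z\ra$ has order $2$, then $n=2$ and $H=G/Q$. Two frames of $G$ with the same image in $H$ have the same first entry $a=[a_{-1},a_1]$, because $z$ is central. So they are equal, or are interchanged by the automorphism of $G$ that fixes $M$ pointwise and multiplies all other elements by $z$. Hence $r=4$ by Lemma~\ref{lem:four}, again a contradiction.

\emph{The groups $\PSL_2(q)$ with $q\geq17$, $\PSL_3(3)$, $\PSU_3(3)$ and $\Mat$ force $Q=1$.} Otherwise $T$ acts faithfully on $W$, by (F2) and Lemma~\ref{lem:perfect}(2). If $T=\PSL_2(17)$, then $|W|\le35$, and $17$ does not divide $|\Aut(W)|$. In the other cases $|W|\le15$, and $|\Aut(W)|\le168<|T|$.

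\emph{The case $Q=1$.} Apply \eqref{eq:r} with $A=\Aut(T)$. As $m\geq4$, the group $V$ is not self-centralising in $T$. By (F3), the only group left is $T=\SU_3(3)$. Two distinct commuting involutions of $T$ are diagonal in some orthonormal basis, so all ordered pairs of them are conjugate in $A$. The group $C_T(V)$ consists of the diagonal matrices in $T$, and $c$ acts on it by interchanging two coordinates, say the first two. It inverts only the four matrices $\mathrm{diag}(\lambda,\lambda^{-1},1)$ with $\lambda^4=1$, so $m\le4$. By (F4) and \eqref{eq:hex}, some $x\in S$ has $\la a,x\ra\cong\PGL_2(7)$. Hence $r<4$, a contradiction.
\end{proof}

By (F3), $g$ now induces an outer automorphism of $T$, so $n\ge2$.

\begin{lemma}\label{lem:A6}
The group $T$ is not $\Alt_6$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $|Q|\le119$, and $g$ induces an automorphism outside $\Sym_6$.

Assume first that $T$ centralises $W$. By (F2), $M/Z\cong3.\Alt_6$, so $|Z|\le39$. Suppose that $Z\neq1$, and take a chief factor $Z/Z_1$ of $G$. By (F5), it is too small for $M$ to act on it non-trivially. The centre and second centre of a perfect group coincide, so $M/Z_1$ is a perfect central extension of $\Alt_6$ that contains $D$ and is larger than $3.\Alt_6$. This contradicts (F2). Thus $M\cong3.\Alt_6$. Take $H=G/C_G(M)$ and $A=\Aut(M)$, so that $r\ge2$ by Lemma~\ref{lem:centre}. Here $|A:H|=2$ and $H\cap\Sym_6=\Alt_6$, while every four-group of $\Alt_6$ commutes with a transposition. By Lemma~\ref{lem:count}(2), $r\le m/2\le1$, a contradiction.

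So $T$ acts faithfully on $W$. By (F5), $|W|=81$, whence $Q=W$ and $n=2$. Elements of order $5$ in $T$ fix no non-zero vector of $W$, so their preimages in $M$ have order $5$. Consequently, lifts of orders $2$ and $4$ of the generators in (F6) satisfy all the relations, and $M$ splits over $W$. By Gasch\"utz's theorem so does $G$, and by Sylow's theorem some complement contains $D$. Let $\iota$ be the automorphism of $G$ that inverts $W$ and centralises this complement. Both $G$ and $G/W$ have trivial centre, so $\iota$ is outer and we may take $H=G$ and $A=G\la\iota\ra$. Then $r=4$ by Lemma~\ref{lem:four}.

The three non-trivial characters of $V$ are conjugate under $N_M(V)$, so they occur in $W$ with equal positive multiplicity. Hence $|C_W(V)|=3$. The elements of $C_M(V)=C_W(V)\times V$ inverted by $c$ lie in $C_W(V)\times\la b\ra$, so $m\le6$. As $\iota$ centralises $V$, Lemma~\ref{lem:count}(2) gives $r\le3$, a contradiction.
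\end{proof}

\begin{lemma}\label{lem:W}
We have $T=\SL_3(2)$, $W=L\oplus L^*$ and $Z\le Z(M)$.
\end{lemma}

\begin{proof}
We know that $T=\SL_3(2)$ and $1<|Q|\le256$. By (F2) and (F5), $W$ is $L\oplus L^*$ or the Steinberg module.

In the second case, $Q=W$ and $G/W\cong\PGL_2(7)$. Take $A=H=G$, so that $r=4$ by Lemma~\ref{lem:four}. Being projective of dimension $8$, the module $W$ restricts to the regular module of $D$. The elements of the elementary abelian group $C_M(V)=C_W(V)\times V$ inverted by $c$ form the subgroup $C_W(D)\times\la b\ra$, so $m\le4$. All cohomology groups of $T$ with coefficients in $W$ vanish, and hence so does $H^2(G/W,W)$. Since also $H^1(D,W)=0$, some complement to $W$ in $G$ contains $D$. Its element congruent to $g$ modulo $W$ lies in $S$. Lemma~\ref{lem:count}(1) gives $r<4$, a contradiction.

Thus $W=L\oplus L^*$ and $|Z|\le4$. As $M$ is perfect and $\Aut(Z)$ is solvable, $M$ centralises $Z$.
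\end{proof}

\subsection{Extensions of $2^6{:}\SL_3(2)$}\label{sec:last}

By Lemma~\ref{lem:trans}, we may identify $T$ with $\SL_3(2)$ so that $(a,b,c)=(t_{12},t_{13},t_{23})$. Then $g$ induces an element of $V\gamma$. Conjugation by $b$ fixes $a$, $b$ and $c$, and replaces $g$ by $bag$. So, after replacing $(a,g)$ by $(a,ag)$ and changing the identification if necessary, $g$ induces $\gamma$. We call such a frame \emph{standard}. For every standard frame, the map $U_0\to T$ sends $a_0,a_1,\ldots$ periodically to the terms of \eqref{eq:hex}. Its kernel $P$ is therefore independent of $\Gamma$ and of the frame.

Let $\rho$ be the automorphism of $U$ given by
\[
a_i^\rho=a_{1-i},\qquad g^\rho=g^{-1}.
\]
It acts on the terms of \eqref{eq:hex} by interchanging the indices $2$ and $3$. So it preserves $P$ and induces an inner automorphism of $T=U_0/P$. If $K$ is the kernel of the standard frame $(a,g)$, then $K^\rho$ is the kernel of $(b,g^{-1})$, and hence of its conjugate $(c,g^{-1})$. This frame is thus standard too, and $K^\rho\ne K$ by Lemma~\ref{lem:four}. We shall see that this leaves at most four possibilities for $K$.

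\begin{lemma}\label{lem:N}
The kernel $N$ of the map $U_0\to M/Z$ is the same for all $\Gamma$ and all standard frames. It is $\rho$-invariant, and $g^2$ induces an inner automorphism of $U_0/N$.
\end{lemma}

\begin{proof}
Let $J$ be the preimage in $U_0$ of the summand $L^*$ of $W$. Then $J$ is normal in $U_0\la g^2\ra$, and $P/J\cong L$ as a $T$-module. We show that these properties determine $J$.

The group $D$ is a complement to $L$ in a Sylow $2$-subgroup of $U_0/J$. By Gasch\"utz's theorem, $U_0/J\cong\AGL_3(2)$, with the $a_i$ having linear parts \eqref{eq:hex}. The involutions of $\AGL_3(2)$ that are not translations form two classes, according to whether they fix a point. Those in the transitive complement of (F6) fix no point. The two classes are therefore interchanged by the automorphism that centralises $L$ and maps this complement to $\SL_3(2)$, preserving linear parts. By Lemma~\ref{lem:perfect}(2), we may thus assume that all $a_i$ and $a_ia_{i+1}$ have fixed points.

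If $a_i$ has linear part $t_{jk}$, it now has the form $x_j\mapsto x_j+x_k+\varepsilon$, and is determined by its fixed plane $x_k=\varepsilon$. The maps $a_{2l-1}$ and $a_{2l}$ have the same $k$ and different $j$. As their product fixes a point, they have the same fixed plane $\Pi_l$. The planes $\Pi_1,\Pi_2,\Pi_3$ meet in one point, which we take as the origin. The planes $\Pi_l$ and $\Pi_{l+3}$ are parallel, and they coincide exactly when $a_{2l}\equiv a_{2l+6}\pmod J$. Since $g^2$ normalises $J$, this happens for all $l$ or for none. If it happened for all $l$, every $a_i$ would fix the origin. So $\Pi_{l+3}$ is the complement of $\Pi_l$ for every $l$. This determines every $a_i$, and hence $J$.

Since $J^\rho$ has the same properties, $J^\rho=J$. Therefore $N=J\cap J^g$ is uniquely determined and $\rho$-invariant.

Consider the affine map whose linear part induces $\gamma^2$ and which sends the origin to $\Pi_2\cap\Pi_3\cap\Pi_4$. It sends each $\Pi_l$ to $\Pi_{l+1}$, and so conjugates each $a_i$ to $a_{i+2}$. Thus $g^2$ is inner on $U_0/J$, and hence also on $U_0/J^g$. The two conjugating elements have the same image in $T$. As $U_0/N$ is the fibre product of these two groups over $T$, the lemma follows.
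\end{proof}

Put
\[
E=U/[N,U_0],\qquad \hM=U_0/[N,U_0],\qquad B=N/[N,U_0].
\]
These groups do not depend on $\Gamma$, and $\rho$ acts on them. The group $\hM$ is perfect, $B$ is central in it, and $\hM/B\cong M/Z$ has order $10752$ and trivial centre. Let $R$ and $R^*$ be the preimages of $L$ and $L^*$ in $\hM$. They are preserved by $\rho$ and interchanged by $g$.

\begin{lemma}\label{lem:B}
The group $B$ is generated by elements $z_0,z_1,z_2$ of order at most $2$, all fixed by $\rho$, such that $g$ fixes $z_0$ and interchanges $z_1$ and $z_2$.
\end{lemma}

\begin{proof}
Commutation in $RR^*$ induces a $T$-invariant biadditive map $W\times W\to B$. Since $T$ is transitive on ordered pairs of independent vectors of $L$, the map takes one value $\beta$ on all of them. Additivity gives $\beta=\beta^2$, so $R$ is abelian, and hence so is $R^*$. There are two orbits on pairs $(e,f)$ of non-zero vectors in $L\times L^*$. On the orbit with $f(e)=0$ the value is trivial, by the same argument. So $[R,R^*]=\la z_0\ra$ with $z_0^2=1$.

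The endomorphism $y\mapsto[y,a]$ of $R$ is trivial on $B$, so its image $[R,a]$ has exponent $2$. Since $[[y,a],a]=[y,a]^{-2}=1$, its kernel contains $[R,a]B$, which has index $4$ in $R$. Thus $|[R,a]|\le4$, and $[R,a]\cap B=\la z_1\ra$ has order at most $2$. This intersection does not change if $a$ is replaced by a conjugate in $\hM$, such as any $a_i$. Define $z_2$ in the same way from $R^*$. Then $\rho$ and $g$ act on $z_0,z_1,z_2$ as stated.

Now factor out $\la z_0,z_1,z_2\ra$; we must show that $B$ becomes trivial. The group $RR^*$ is now abelian, so $T$ acts on it. For a transvection $t\in T$, the group $[R,t]$ has order $2$, and is generated by a lift $e_t$ of the centre of $t$. Thus $y^t=y$ if $y\in R$ lies over the axis of $t$, and $y^t=ye_t$ otherwise. Let $s\neq t$ be transvections. If they have the same centre, choose $y$ over a vector outside both axes. This vector lies in the axis of $st$, so $y=y^{st}=ye_se_t$, and $e_s=e_t$. If they have the same axis, choosing $y$ over a vector outside it gives $e_{st}=e_se_t$.

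So the elements $e_t$, together with $1$, form a $T$-invariant complement to $B$ in $R$. The same holds for $R^*$. Factoring out both complements leaves a perfect central extension of $T$ by $B$, which contains $D$ by Lemma~\ref{lem:perfect}(2). By (F2), $B=1$.
\end{proof}

\begin{lemma}\label{lem:C}
The centraliser $C$ of $\hM/B$ in $E$ has index $21504$. It has the form $B\times\la u\ra$, where $u^g=u$ and $u^\rho\in u^{-1}\la z_1z_2\ra$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:N}, a unique element of $\hM/B$ induces the same automorphism of $\hM/B$ as $g^2$. By uniqueness, it is fixed by $g$ and inverted by $\rho$. Its image in $T$ has order $3$, so it is the product of two of its powers, $\bar s$ of order $3$ and $w\in W$. As $w$ is fixed by $g$, we have $w=w_1w_1^g$ with $w_1\in L$, and $w_1$ is fixed by $\bar s$ and by $\rho$.

Since $B$ is a $2$-group, $\bar s$ has a unique lift $s\in\hM$ of order $3$. So $s^g=s$ and $s^\rho=s^{-1}$. Let $p_1$ be a lift of $w_1$ and let $p_2=p_1^g$. Both commute with $s$, because they do so modulo $B$. Put $h=sp_1p_2$. Two automorphisms of a perfect group that agree modulo the centre are equal, so $g^2$ acts on $\hM$ as conjugation by $h$. Hence $p_2^g=p_1^h=p_1^{p_2}$, and
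\[
h^g=s\,p_2\,p_1^{p_2}=h .
\]
Next write $p_1^\rho=p_1\zeta$ with $\zeta\in B$. Then
\[
p_2^\rho=(p_1\zeta)^{g^{-1}}=p_2^{h^{-1}}\zeta^g=p_1p_2p_1^{-1}\zeta^g .
\]
The squares $p_1^2$ and $p_2^2$ lie in $B$, so with $\xi=p_1^2\zeta\in B$ we obtain
\[
h^\rho=s^{-1}p_1^2\,p_2\,p_1^{-1}\zeta\zeta^g=h^{-1}\xi\xi^g .
\]
By Lemma~\ref{lem:B}, $\xi\xi^g\in\la z_1z_2\ra$. Thus $u=g^2h^{-1}$ satisfies $u^g=u$ and $u^\rho\in u^{-1}\la z_1z_2\ra$.

Finally, $u$ centralises $\hM$, odd powers of $g$ are outer on $T$, and $\hM/B$ has trivial centre. So $C=B\times\la u\ra$ and $|E:C|=2\cdot10752$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $K$ be the kernel of a standard frame. Since $Z\le Z(M)$, it contains $[N,U_0]$, and we regard it as a normal subgroup of $E$. As $[K,\hM]\le K\cap\hM\le B$, we have $K\le C$ and
\[
|C:K|=|G|/21504\le4 .
\]
By Lemmas~\ref{lem:B} and~\ref{lem:C}, $\rho$ inverts every element of $C/\la z_1z_2\ra$. Since $K^\rho\neq K$, it follows that $z_1z_2\notin K$. The images of $z_1$ and $z_2$ in $C/K$ are therefore distinct. They are interchanged by $g$, so both are involutions, and they generate a four-group. Hence $|C:K|=4$ and $|G|=86016$. In other words, $\Gamma$ has exactly $10752$ vertices.

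The only elements of $C/K$ fixed by $g$ are $1$ and $z_1z_2$. So each of $z_0$ and $u$ is congruent modulo $K$ to one of these two, and these two choices determine $K$. Thus there are at most four possibilities for $K$. Each graph $\Gamma$ accounts for two of them, $K$ and $K^\rho$, and either one determines $\Gamma$ by Lemma~\ref{lem:four}. So there are at most two graphs. Two non-isomorphic tetravalent half-arc-transitive graphs of order $10752$ with vertex-stabiliser $\Dih$ exist by \cite{CM} and \cite{CPS}, and the proof is complete.
\end{proof}

\end{document}
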